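# Optimal estimation of decay rates in the case of a finite spectral gap with application to lattice correlators and Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energies in lattice field theory and relaxation rates of reversible Markov chains are inferred from correlation functions that carry sampling noise. Faster modes contaminate early times, and noise dominates late times. This is the signal-to-noise problem of Parisi and Lepage. We determine how accurately any method can recover the slowest rate from $N$ samples.

More precisely, for every positive spectral measure with an isolated slowest mode, the attainable error equals a regularized Christoffel function of the remaining spectrum, up to one factor $\log N$. A shifted Hankel eigenvalue problem attains it without knowledge of the gap. In the presence of a continuum the optimal rate is $N^{-\gamma/2}$, where $\gamma<1$ is a harmonic measure. For energy $E_0$, threshold $E_1$ and noise decay rate $m$, the limit of small lattice spacing gives $\gamma=\frac2\pi\arccos\frac{E_0-m}{E_1-m}$. The standard plateau analysis has the smaller exponent $\frac{E_1-E_0}{E_1-m}$.

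The same exponent governs correlation matrices, ground-state matrix elements and scalar time series from reversible chains. Better analysis of the data can thus weaken the signal-to-noise problem by a power of $N$, but cannot remove it.

## 1. Introduction

Large stochastic systems are often summarized by their slowest decay rate. In lattice field theory this is the energy $E_0$ of the lightest state with given quantum numbers. For a reversible Markov chain it is the inverse relaxation time. The evolution operator is too large to diagonalize in both cases, so one works with a correlation function $C(t)$. This function is a multiple of $e^{-E_0t}$ plus a positive superposition of terms $e^{-Et}$ with $E\ge E_1>E_0$. It is estimated from $N$ samples, and two errors compete.

*Contamination:* The faster modes have relative size $e^{-(E_1-E_0)t}$, so short times are biased.

*Loss of signal:* The sampling error has size $N^{-1/2}e^{-mt}$, usually with $m<E_0$ [1, 2]. For the nucleon, $m$ is $3/2$ times the pion mass. For a stationary time series, $m=0$. The relative error therefore grows exponentially in $t$.

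The question we answer is how small the error in $E_0$ can be made by any analysis of such data.

**Rescaled data.** Multiplying by $e^{mt}$ and setting $x=e^{-(E-m)}$ and $\varepsilon=N^{-1/2}$ turns the data into
$$Y_t=c_t(\rho)+\varepsilon\xi_t,\qquad c_t(\rho)=\int x^t\,d\rho(x),\qquad t=0,1,2,\dots \tag{1.1}$$
The positive measure $\rho$ has an atom at $\lambda=e^{-(E_0-m)}$, and the rest of it lies in $[0,r]$ with $r=e^{-(E_1-m)}$. The noise $\xi_t$ has size one. The task is to estimate $\lambda$.

**Healing and the implicit equation.** Our starting point is an idea of Sieber, Marschler and Starke [3]. They recover a slow flow by matching two observations, both taken after a *healing time*. Fast components decay during healing at a rate $d_{\rm tr}$, and undoing the slow motion amplifies errors at a rate $d_{\rm tan}$. The method converges as soon as $d_{\rm tan}<d_{\rm tr}$, even if the two rates are close. If the slow flow does not expand, they argue that evaluation errors of size $\varepsilon$ limit the accuracy to $\varepsilon^p$, with
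$$p=1-d_{\rm tan}/d_{\rm tr}. \tag{1.2}$$

Since any strict separation suffices, one may heal with a function $B(M)$ of the evolution operator $M$ in place of $M$ itself. If $B$ is a Blaschke product, iterating it does not amplify the noise, and its zeros can be placed to improve (1.2). We show that the best choice is optimal among all estimators, and that a regularized implicit equation makes this choice automatically.

## 2. Current state of analysis

**Plateaus and variational bases.** The effective mass solves $Y_{t+1}=\hat\lambda Y_t$ at one healing time $t$. Its bias is of order $(r/\lambda)^t$ and its noise of order $\varepsilon\lambda^{-t}$. The best $t$ gives the error $\varepsilon^{\gamma_0}$ with
$$\gamma_0=\frac{E_1-E_0}{E_1-m}. \tag{2.1}$$
This is (1.2) for $B(x)=x$. The generalized eigenvalue method for correlation matrices [4, 5] removes finitely many levels, and so raises $E_1$ in (2.1), at most to the threshold of the continuum. Webber *et al.* [6] analyze the corresponding choice of lag time for Markov processes.

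**Prony and Lanczos methods.** Methods based on Hankel matrices converge much faster on exact data, but noise creates spurious eigenvalues. Wagman [7] observed that the errors of Lanczos estimates stop growing with the iteration count once these are filtered out. Ostmeyer, Sen and Urbach [8] showed that the method is equivalent to a Prony method, and argued that neither alleviates the signal-to-noise problem. Recent work derives bounds for a given data set from residuals and gap assumptions [9], or from positivity [10, 11]. We know of no proof that one of these methods beats (2.1) as $N\to\infty$, and of no lower bound valid for all methods.

**Related mathematics.** Harmonic measure is the classical exponent for noisy analytic continuation [12]. Brown and Grabovsky [13] found power laws of this type for extrapolating completely monotone functions. Our filters come from Zolotarev's problem, in the potential-theoretic form of Gonchar [14]. The link between Christoffel functions and maximal point masses is classical [15], and the link between statistical error and a modulus of continuity is due to Donoho and Liu; see [16]. Regularizing noisy Krylov pencils is also an established practice [17]. For Markov chains, the known optimal bounds on gap estimation assume a finite, fully observed state space [18].

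### 2.1. Outline of results

Section 3 states matching upper and lower bounds for each individual spectral measure (Theorem 3.3) and identifies the exponent (Theorem 3.4). Section 4 evaluates the exponent for a continuum above a threshold, where the rate is exact up to a constant. Section 5 treats correlation matrices, matrix elements and Markov chains. Section 6 explains why the observations in [7] and [8] are compatible. The two theorems are proved in the appendices.

## 3. Optimal error in the case of a finite spectral gap

**Assumption 3.1 (Separation of rates).** The measure is $\rho=a\delta_\lambda+\nu$ and has total mass at most $1$. Here $a>0$, the measure $\nu\ge0$ is supported in $[0,r]$, and $0<r<\lambda\le b<1$.

The estimator will use the bound $b$, but not $a$, $r$ or $\nu$.

**Assumption 3.2 (Noise).**

1. For upper bounds, $\mathbb E\,\xi_t^2\le1$ for all $t$. The correlations are arbitrary.
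2. For lower bounds, $\xi$ is centered Gaussian. Its covariance $\Gamma$ does not depend on $\rho$, and every finite section of $\Gamma$ is at least $\kappa I$, with $0<\kappa\le1$.

For example, $\Gamma_{st}=q^{|s-t|}$ with $0\le q<1$ satisfies both conditions.

**Filters and the Christoffel function.** Let $H^2$ be the space of real power series $\psi(z)=\sum_t\psi_tz^t$ with $\|\psi\|^2=\sum_t\psi_t^2<\infty$. This norm is also the root mean square of $\psi$ on the unit circle. We have $\int\psi\,d\rho=\sum_t\psi_tc_t(\rho)$. Define
$$\Lambda_\varepsilon=\min\Big\{\int\psi^2\,d\nu+\varepsilon\|\psi\|^2:\ \psi\in H^2,\ \psi(\lambda)=1\Big\}. \tag{3.1}$$
The first term measures the contamination that passes the filter, and the second measures the noise. The definition gives
$$\Lambda_\varepsilon\le\Lambda_{s\varepsilon}\le s\Lambda_\varepsilon\qquad(s\ge1). \tag{3.2}$$

For $|y|<1$ let $B_y(z)=(z-y)/(1-\bar yz)$. Let $B$ be a finite product of such factors with real $y$, and let $S\subset[0,r]$ be a compact set supporting $\nu$. Suppose that
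$$|B(\lambda)|=e^{-d_{\rm tan}},\qquad |B|\le e^{-d_{\rm tr}}\ \text{ on }S,\qquad d_{\rm tan}<d_{\rm tr}<\infty .$$
Since $\|B^j\|=1$, healing for $j$ steps with $\psi=(B/B(\lambda))^j$ gives $\Lambda_\varepsilon\le(e^{-2jd_{\rm tr}}+\varepsilon)e^{2jd_{\rm tan}}$. For $\varepsilon\le1$ choose $j=\lceil\log(1/\varepsilon)/(2d_{\rm tr})\rceil$. This yields
$$\Lambda_\varepsilon\le2e^{2d_{\rm tan}}\,\varepsilon^{1-d_{\rm tan}/d_{\rm tr}}. \tag{3.3}$$
In particular, $B(z)=z$ shows that $\Lambda_\varepsilon\to0$ as $\varepsilon\to0$.

**The implicit estimator.** Fix a failure probability $\alpha\in(0,1)$. Choose an integer $T$ and a shift $\tau$ with
$$b^{2T+2}\le(1-b^2)\varepsilon/8,\qquad \tau=2(T+1)\varepsilon/\sqrt\alpha. \tag{3.4}$$
One may take $T=O(\log(1/\varepsilon))$. Form the Hankel matrices $H_0=(Y_{s+t})$ and $H_1=(Y_{s+t+1})$ with $0\le s,t\le T$. Let $\hat\lambda$ be the largest eigenvalue of
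$$(H_1-\tau I)\psi=\hat\lambda\,(H_0+\tau I)\psi. \tag{3.5}$$
If $H_0+\tau I$ is not positive definite, set $\hat\lambda=0$.

**Theorem 3.3 (Optimal error for each spectrum).** *Let Assumption 3.1 hold, and let $c_*=\frac12(\lambda-r)(1-b^2)\lambda^2$.*

*(a) Under Assumption 3.2(1) and for $\varepsilon\le1$, with probability at least $1-\alpha$,*
$$0\le\lambda-\hat\lambda\le\frac{32}{a}\Lambda_\tau\le\frac{64(T+1)}{a\sqrt\alpha}\Lambda_\varepsilon .$$

*(b) For all small $\varepsilon$ there is a measure $\rho'=a'\delta_{\lambda'}+\nu'$, with $\nu'\ge0$ supported in $[0,r]$, such that*
$$\sum_{t\ge0}\big(c_t(\rho)-c_t(\rho')\big)^2\le\varepsilon^2,\qquad \lambda-\lambda'=\frac{c_*}{a}\Lambda_\varepsilon .$$
*Moreover, $a'\to a$ as $\varepsilon\to0$.*

*(c) Let Assumption 3.2(2) hold, let $\varepsilon$ be small, and take $\rho'$ from (b) at level $\sqrt\kappa\,\varepsilon$. Every estimator, even one using all $Y_t$, has error at least $\sqrt\kappa\,c_*\Lambda_\varepsilon/(2a)$ with probability at least $1/4$ under $\rho$ or under $\rho'$.*

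The lower bound applies even to an estimator that is told that the truth is one of these two measures. Part (a) also shows that (3.5) has no spurious eigenvalue above $\lambda$. So $m-\log\hat\lambda$ remains a variational upper bound for $E_0$ in the presence of noise.

**The exponent.** Let $\mathbb D$ be the unit disc, and let $\omega$ be the harmonic measure of $\mathbb D\setminus S$ at the point $\lambda$. Set
$$\gamma=\omega(\partial\mathbb D).$$
This is the probability that planar Brownian motion started at $\lambda$ reaches the unit circle before it hits $S$. We say that $\nu$ satisfies *Szegő's condition* on $S$ if $\nu\ge w\,\omega|_S$ for some function $w\ge0$ with $\int_S\log w\,d\omega>-\infty$.

**Theorem 3.4 (Optimal exponent).** *Let Assumption 3.1 hold, with $\nu$ supported in the nonempty compact set $S\subset[0,r]$.*

*(a) For each $\eta>0$ there is a Blaschke product $B$, depending only on $S$, $\lambda$ and $\eta$, with $1-d_{\rm tan}/d_{\rm tr}\ge\gamma-\eta$. Hence $\Lambda_\varepsilon\le C\varepsilon^{\gamma-\eta}$ for $\varepsilon\le1$, uniformly in $\nu$.*

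*(b) If $\nu$ satisfies Szegő's condition on $S$, then $\Lambda_\varepsilon\ge c\,\varepsilon^\gamma$ for some $c>0$.*

So the one estimator (3.5) has error at most $N^{-\gamma/2+o(1)}$ for every $S$. Under Szegő's condition no estimator has a better exponent.

**Outline of proof.** *Upper bound:* The shift in (3.5) dominates the noise. The Rayleigh quotient then penalizes $\|\psi\|^2$ just as (3.1) does.

*Lower bound:* If no $\rho'$ as in Theorem 3.3(b) existed, convex separation would give a very efficient filter that is nonnegative on $[0,r]$. We show that any such filter can be replaced by a square at the cost of a fixed factor. This contradicts the definition of $\Lambda_\varepsilon$.

*Exponent:* We distribute the zeros of $B$ according to an equilibrium measure. Subharmonicity of $\log|\psi|$ shows that no filter does better.

## 4. Example: a continuum above a threshold

Let $S=[0,r]$. On this slit the density of $\omega$ is comparable to $(x(r-x))^{-1/2}$. If $v$ denotes the Lebesgue density of $\nu$, Szegő's condition reads
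$$\int_0^r\frac{\log v(x)}{\sqrt{x(r-x)}}\,dx>-\infty .$$
It holds for every continuous spectral density that is positive above $E_1$ and behaves like a power at the threshold and at infinity. Adding finitely many isolated levels to $S$ does not change $\gamma$, because points have harmonic measure zero.

The map $s=(1-z)/(1+z)$ sends $\mathbb D$ to the right half-plane. It sends $\lambda$ to $s_0$ and the slit to $[s_1,1]$, where $s_j=\tanh((E_j-m)/2)$. The integral
$$u(s)=\int_0^s\frac{d\sigma}{\sqrt{(s_1^2-\sigma^2)(1-\sigma^2)}}$$
maps the first quadrant onto a rectangle. Its real part vanishes on the imaginary axis and equals $u(s_1)$ on the slit. Reflecting in the remaining parts of the real axis gives
$$\gamma=1-\frac{u(s_0)}{u(s_1)}. \tag{4.1}$$
As the lattice spacing tends to zero, the energies in lattice units tend to zero with fixed ratios. In this limit
$$\gamma\to\frac2\pi\arccos\frac{E_0-m}{E_1-m}. \tag{4.2}$$

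The plateau exponent (2.1) is the harmonic measure obtained by replacing the slit with the whole disc $|z|\le r$. The maximum principle therefore gives $\gamma_0<\gamma<1$. For small gaps, $\gamma$ is of the order of $\sqrt{\gamma_0}$.

For the nucleon take $E_0=939$, $m=207$ and $E_1=1077$, in MeV. Then $\gamma_0\approx0.16$, while (4.2) gives $\gamma\approx0.36$. Accuracy $\eta$ requires about $\eta^{-12.6}$ samples with a plateau, and about $\eta^{-5.5}$ samples with an optimal method. These are asymptotic exponents and do not predict the gain at a particular $N$.

When the threshold is known, the logarithmic loss can be avoided.

**Proposition 4.1.** *Let Assumption 3.1 hold with $r$ known, and let the noise be centered with bounded covariance operator. Then there is an estimator with error $O_P(\varepsilon^\gamma)$, where $\gamma$ is given by (4.1).*

*Proof.* Let $\zeta$ map $\mathbb D\setminus[0,r]$ conformally onto an annulus $1<|\zeta|<R$, with the slit going to the inner circle and $\zeta(\lambda)>0$. The map is positive on all of $(r,1)$, so it does not depend on $\lambda$. It satisfies $\zeta(\bar z)=\overline{\zeta(z)}$ and $\zeta(\lambda)=R^\gamma$.

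The boundary values of $\zeta$ on the two sides of the slit are conjugate and have modulus one. So $\psi=\frac12(\zeta^n+\zeta^{-n})$ is continuous across the slit, and hence analytic in $\mathbb D$. It satisfies
$$|\psi|\le1\ \text{ on }[0,r],\qquad\|\psi\|\le R^n,\qquad\psi(\lambda)\ge\tfrac12R^{n\gamma}.$$
Choose $n$ with $R^n\le1/\varepsilon<R^{n+1}$, and choose $T'$ with $b^{T'}\le\varepsilon$. Set $A_j=\sum_{t\le T'}\psi_tY_{t+j}$. Contamination, truncation and noise each contribute $O_P(1)$, so $A_j=a\lambda^j\psi(\lambda)+O_P(1)$ for $j=0,1$. Hence $A_1/A_0-\lambda=O_P(\varepsilon^\gamma)$. ∎

Under Szegő's condition, this matches the lower bound of Theorems 3.3(c) and 3.4(b) up to a constant.

## 5. Application: matrices, matrix elements and Markov chains

Throughout this section the noise assumptions apply to the whole array of data.

### 5.1. Correlation matrices

With several operators, the spectral measure takes values in positive semidefinite matrices. It has the form $aZZ^{\mathsf T}\delta_\lambda+V$ with $|Z|=1$ and $V$ supported in $S$.

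**Proposition 5.1.** *Suppose that $V\ge ZZ^{\mathsf T}\nu$, where $a\delta_\lambda+\nu$ satisfies Assumption 3.1 and $\nu$ satisfies Szegő's condition on $S$. Then the optimal exponent is $\gamma$, whatever the number of operators.*

*Proof.* For the upper bound, apply (3.5) to one diagonal entry with $Z_i\neq0$, scaled to have mass at most $1$. For the lower bound, replace $ZZ^{\mathsf T}(a\delta_\lambda+\nu)$ by $ZZ^{\mathsf T}\rho'$ and keep $V-ZZ^{\mathsf T}\nu$. The new measure is positive semidefinite. Its moments differ from the old ones, in the Frobenius $\ell^2$ norm, by the scalar distance. The proof of Theorem 3.3(c) now applies unchanged. ∎

The hypothesis holds if the smallest eigenvalue of the density of $V$ satisfies Szegő's condition. A larger basis then improves only the constant.

### 5.2. Matrix elements

Let $M$ be multiplication by $x$ on $L^2(\rho)$, let $\mathbf 1$ be the constant function, and let $e_0$ be the positive unit eigenvector for $\lambda$. In addition to (1.1) we observe the three-point function
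$$\langle M^s\mathbf 1,JM^t\mathbf 1\rangle+\varepsilon\xi_{st}$$
of an unknown symmetric operator $J$ with $\|J\|\le1$. The target is $J_{00}=\langle e_0,Je_0\rangle$.

**Proposition 5.2.** *Given $S$, $\lambda$ and $\eta>0$, there is an estimator of $J_{00}$ with error $O_P(\varepsilon^{\gamma-\eta})$. It uses $\lambda$ only through the choice of $B$ in Theorem 3.4(a). Under Szegő's condition, no estimator has error $o_P(\varepsilon^\gamma)$ uniformly in $J$.*

*Proof.* We apply the summation method [19] with $B(M)$ in place of $M$. Take $B$ with $p=1-d_{\rm tan}/d_{\rm tr}>\max(\gamma-\eta,0)$, and let $q=e^{d_{\rm tan}-d_{\rm tr}}$. Then
$$u_j:=(B(M)/B(\lambda))^j\mathbf 1=\sqrt a\,e_0+r_j,\qquad\|r_j\|\le q^j,\qquad r_j\perp e_0 .$$
Hence $\langle\mathbf 1,u_n\rangle=a+O(q^n)$, and
$$\sum_{j=0}^n\langle u_j,Ju_{n-j}\rangle=(n+1)aJ_{00}+2\sqrt a\sum_{j=0}^n\langle e_0,Jr_j\rangle+O(nq^n).$$
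Let $Q_n$ be this sum divided by $\langle\mathbf 1,u_n\rangle$. Then $Q_n-Q_{n-1}=J_{00}+O(nq^n)$.

The factor $B(\lambda)^n$ cancels in $Q_n$, so $Q_n$ is a ratio of known linear combinations of the correlators. Evaluate these on the data, with the series $B^j$ truncated at $T'=\lceil\log\varepsilon/\log b\rceil$. Since $\|B^j\|=1$, this adds an error $O_P(nT'\varepsilon e^{nd_{\rm tan}})$. For $n=\lceil\log(1/\varepsilon)/d_{\rm tr}\rceil$ the total error is $O_P(\varepsilon^p\log^2(1/\varepsilon))$.

For the lower bound, let $\psi$ be the minimizer for $\Lambda=\Lambda_{\varepsilon^2}$. Its Euler–Lagrange equation is
$$\int\psi\phi\,d\nu+\varepsilon^2\sum_t\psi_t\phi_t=\Lambda\,\phi(\lambda)\qquad(\phi\in H^2).$$
Define $w\in L^2(\rho)$ by $w=-\psi/\sqrt\Lambda$ on $S$ and $w(\lambda)=\sqrt\Lambda/a$. Then $\|w\|^2\le1+\Lambda/a$. Also $\langle w,M^t\mathbf 1\rangle=\varepsilon^2\psi_t/\sqrt\Lambda$, and this sequence has $\ell^2$ norm at most $\varepsilon$.

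Compare $J=0$ with $J'=\theta(e_0\otimes w+w\otimes e_0)$ for a small fixed $\theta>0$. The means of the data differ by at most $2\theta\varepsilon/\sqrt{1-b^2}$ in $\ell^2$. On the other hand, $J'_{00}=2\theta\sqrt{\Lambda/a}\ge c\varepsilon^\gamma$ by Theorem 3.4(b). The testing argument for Theorem 3.3(c) finishes the proof. ∎

### 5.3. Relaxation rates of reversible chains

Here the lower bound holds for the raw observations, with no model for the noise. Let $X_i$ be a stationary reversible chain whose transition operator has spectrum in $[0,b]$ on centered functions. Let $f$ be centered with $\mathbb Ef^4<\infty$. Its autocovariances are $c_t(\rho)$, where $\rho$ is the spectral measure of $f$. We observe only $f(X_1),\dots,f(X_N)$.

**Proposition 5.3.** *Let $\rho$ satisfy Assumption 3.1, and let $\Lambda=\Lambda_{N^{-1/2}}$.*

*(a) Equation (3.5), applied to empirical autocovariances, has error $O_P((\log N)^{3/2}\Lambda)$.*

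*(b) For large $N$ there are two such chains with observables, one having spectral measure $\rho$, such that every estimator has error at least $c\Lambda$ with probability at least $1/4$ for one of them.*

*Proof.* (a) Take $T=\lceil C\log N\rceil$ with $C$ large, and $n=N-2T-1$. Set $Y_t=\frac1n\sum_{i\le n}f(X_i)f(X_{i+t})$. By the Markov property, two summands at distance $j$ have covariance at most $b^{(j-t)_+}\mathbb Ef^4$ in modulus. So $\mathbb E(Y_t-c_t)^2=O(T/N)$ for $t\le2T+1$. Now apply Theorem 3.3(a) and (3.2).

(b) Consider the Ornstein–Uhlenbeck chain $X_{i+1}=MX_i+(I-M^2)^{1/2}\eta_i$, with independent white noises $\eta_i$ over $L^2(\rho)$. It is reversible, and its spectrum on centered functions lies in $[0,\lambda]$. The observable $f(X)=\langle X,\mathbf 1\rangle$ gives a Gaussian sequence with covariances $c_t(\rho)$.

The spectral density of this sequence is at least $k=a(1-b)/(1+b)$. So its $N\times N$ covariance matrix satisfies $\Sigma\ge kI$. Build a second chain, with covariance matrix $\Sigma'$, from the measure $\rho'$ of Theorem 3.3(b) at level $k/\sqrt{8N}$. The eigenvalues $u_i$ of $\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ satisfy
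$$\sum_iu_i^2\le\frac{2N}{k^2}\sum_t\big(c_t(\rho)-c_t(\rho')\big)^2\le\frac14 .$$
The relative entropy of the two samples is therefore $\frac12\sum_i(u_i-\log(1+u_i))\le\frac18$. Conclude as in Theorem 3.3(c), using (3.2). ∎

## 6. Discussion

### 6.1. Finite volume

Suppose that $\nu$ has finitely many atoms, and let $B$ vanish on them. Then $\Lambda_\varepsilon\le\varepsilon/B(\lambda)^2$, so the usual rate $N^{-1/2}$ returns. More generally, $\gamma=1$ for every countable compact $S$.

This regime is not uniform in the volume. Formula (3.1) can be written as
$$\Lambda_\varepsilon^{-1}=k_\lambda^{\mathsf T}(H_\nu+\varepsilon I)^{-1}k_\lambda,\qquad H_\nu=(c_{s+t}(\nu))_{s,t\ge0},\quad k_\lambda=(\lambda^t)_{t\ge0}.$$
If finite-volume measures on $[0,r]$ converge weakly to a continuum, their Hankel matrices converge in norm. At fixed $\varepsilon$, the values $\Lambda_\varepsilon$ then converge to the continuum value. Theorem 3.3 covers the crossover, since it applies to each measure separately.

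### 6.2. Consequences for Lanczos methods

The bound in Theorem 3.3(a) grows only linearly in $T$, so late time slices cause no exponential loss. This agrees with the observation in [7]. With a continuum, however, the total error cannot be brought uniformly below order $N^{-\gamma/2}$, which supports the objection in [8]. An uncertainty that shrinks like $N^{-1/2}$ at such a spectrum must miss part of the error, either there or at a statistically indistinguishable spectrum.

## 7. Outlook

We do not know whether some logarithmic loss is unavoidable when the gap is unknown. We have not optimized the shift (3.4) or tested it on lattice data. Model (1.1) omits thermal effects of a finite time extent, and our lower bounds do not cover sampling schemes that change the noise rate $m$. For nonreversible dynamics the spectral measure is no longer positive, and the optimality of (3.5) is open.

## 8. Conclusion

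Healing with an optimized function of the evolution operator raises the exponent (2.1) to the harmonic measure $\gamma$. The implicit equation (3.5) achieves this without knowing the spectrum. For each spectral measure its error is within a logarithmic factor of a lower bound that holds for every estimator.

## References

1. G. Parisi, *The strategy for computing the hadronic mass spectrum*, Phys. Rep. 103 (1984).
2. G. P. Lepage, *The analysis of algorithms for lattice field theory*, TASI lectures, 1989.
3. J. Sieber, C. Marschler, J. Starke, *Convergence of equation-free methods in the case of finite time scale separation with application to deterministic and stochastic systems*, arXiv:1701.08999.
4. M. Lüscher, U. Wolff, Nucl. Phys. B 339 (1990).
5. B. Blossier, M. Della Morte, G. von Hippel, T. Mendes, R. Sommer, JHEP 04 (2009) 094.
6. R. J. Webber, E. H. Thiede, D. Dow, A. R. Dinner, J. Weare, *Error bounds for dynamical spectral estimation*, SIAM J. Math. Data Sci. 3 (2021).
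7. M. L. Wagman, *Lanczos, the transfer matrix, and the signal-to-noise problem*, arXiv:2406.20009.
8. J. Ostmeyer, A. Sen, C. Urbach, *On the equivalence of Prony and Lanczos methods for Euclidean correlation functions*, arXiv:2411.14981.
9. W. Detmold *et al.*, *Excited-state uncertainties in lattice-QCD calculations of hadron masses and scattering phase shifts*, arXiv:2601.22273.
10. S. Lawrence, *Model-free spectral reconstruction via Lagrange duality*, arXiv:2408.11766.
11. R. Abbott *et al.*, *Positivity, noise, and cones*, arXiv:2611.23982.
12. L. N. Trefethen, *Quantifying the ill-conditioning of analytic continuation*, BIT 60 (2020).
13. H. J. Brown, Y. Grabovsky, *On feasibility of extrapolation of completely monotone functions*, SIAM J. Math. Anal. 56 (2024).
14. A. A. Gonchar, *Zolotarev problems connected with rational functions*, Math. USSR-Sb. 7 (1969).
15. N. I. Akhiezer, *The Classical Moment Problem*, 1965.
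16. D. L. Donoho, *Statistical estimation and optimal recovery*, Ann. Statist. 22 (1994).
17. E. N. Epperly, L. Lin, Y. Nakatsukasa, *A theory of quantum subspace diagonalization*, SIAM J. Matrix Anal. Appl. 43 (2022).
18. D. Hsu, A. Kontorovich, D. A. Levin, Y. Peres, C. Szepesvári, G. Wolfer, Ann. Appl. Probab. 29 (2019).
19. L. Maiani, G. Martinelli, M. L. Paciello, B. Taglienti, Nucl. Phys. B 293 (1987).
20. E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
21. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge, 1995.

## Appendix A. Proof of Theorem 3.3

**Upper bound.** Let $\Xi_j$ be the noise part of $H_j$. Its Frobenius norm has mean square at most $(T+1)^2\varepsilon^2=\alpha\tau^2/4$. By Markov's inequality, with probability at least $1-\alpha$ both $\Xi_0$ and $\Xi_1$ have operator norm less than $\tau$. We work on this event.

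Identify vectors with polynomials of degree at most $T$. For $\psi\ne0$,
$$D(\psi):=\psi^{\mathsf T}(H_0+\tau I)\psi>\int\psi^2\,d\rho\ge a\psi(\lambda)^2 .$$
So $\lambda-\hat\lambda=\min_\psi F(\psi)/D(\psi)$, where
$$F(\psi)=\int(\lambda-x)\psi^2\,d\nu+\psi^{\mathsf T}(\lambda\Xi_0-\Xi_1)\psi+(1+\lambda)\tau\|\psi\|^2 .$$
The bounds on $\Xi_j$ give
$$0\le F(\psi)\le4\Big(\int\psi^2\,d\nu+\tau\|\psi\|^2\Big).$$
In particular $\hat\lambda\le\lambda$.

Let $\psi$ now be the minimizer for $\Lambda_\tau$, and let $\tilde\psi$ be its Taylor polynomial of degree $T$. Cauchy–Schwarz and (3.4) give
$$|\psi-\tilde\psi|^2\le\varepsilon\|\psi\|^2/8\quad\text{on }[0,b].$$
Testing (3.1) with the constant $1$ shows that $\tau\|\psi\|^2\le\Lambda_\tau\le1+\tau$. Since $\varepsilon\le\min(\tau,1)$, we get $\varepsilon\|\psi\|^2/8\le1/4$, and hence $\tilde\psi(\lambda)\ge1/2$. Moreover,
$$\int\tilde\psi^2\,d\nu+\tau\|\tilde\psi\|^2\le2\int\psi^2\,d\nu+\Big(\frac\varepsilon4+\tau\Big)\|\psi\|^2\le2\Lambda_\tau .$$
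Thus $F(\tilde\psi)\le8\Lambda_\tau$ and $D(\tilde\psi)\ge a/4$. Together with (3.2), this proves (a).

**Nonnegative filters are no better than squares.**

**Lemma A.1.** *If $\varphi\in H^2$ is nonnegative on $[0,r]$, then*
$$\lambda^2\Lambda_\varepsilon\,\varphi(\lambda)\le\int\varphi\,d\nu+\varepsilon\|\varphi\|.$$

*Proof.* We may assume $\varphi(\lambda)>0$. By truncating the series and adding a small constant, we may also assume that $\varphi$ is a polynomial that is strictly positive on $[0,r]$. Write $\varphi=G\prod_yB_y$, where $y$ runs over the zeros of $\varphi$ in $\mathbb D$ with multiplicity. The polynomial $G$ has no zeros in $\mathbb D$, and $|G|=|\varphi|$ on the circle.

We construct a bounded analytic function $\psi$ with
$$|\psi|^2\le\varphi\ \text{ on }[0,r],\qquad|\psi|^2\le|\varphi|\ \text{ on }\partial\mathbb D,\qquad|\psi(\lambda)|^2\ge\lambda^2\varphi(\lambda). \tag{A.1}$$
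It is the product of $G^{1/2}$ and the factors listed below. We use that, for real $x$ and $y$, the number $|B_y(x)|$ increases as either point moves away from the other.

1. For each pair $y,\bar y$ of nonreal zeros, take $B_y$. On the real axis, $|B_y|^2=|B_yB_{\bar y}|$.
2. The number of zeros in $(r,\lambda)$ is even, because $\varphi(r)$ and $\varphi(\lambda)$ are positive. For each pair $y_1\le y_2$ of them, take $B_{y_1}$. Then $|B_{y_1}|^2\le|B_{y_1}B_{y_2}|$ on $[0,r]$, and the reverse inequality holds at $\lambda$.
3. For each zero $y\in(\lambda,1)$, take the constant $|B_y(\lambda)|^{1/2}$. Its square is at most $|B_y|$ on $[0,r]$.
4. For a zero $y=-s\in(-1,0)$, consider $\ell(t)=-\log B_y(e^{-t})$. We have $\ell(0)=0$ and
$$\ell'(t)=\frac{1-s^2}{1+s^2+2s\cosh t},$$
so $\ell$ is concave for $t\ge0$. Hence $B_y(x)\ge x^{\theta_y}$ on $[0,\lambda]$, where $\theta_y>0$ is defined by equality at $\lambda$. Let $\Theta$ be the sum of these $\theta_y$. For all negative zeros together, take $z^k$ with $k=\lceil\Theta/2\rceil$. Then $x^{2k}\le\prod_{y<0}B_y(x)$ on $[0,r]$, and $\lambda^{2k}\ge\lambda^2\prod_{y<0}B_y(\lambda)$.

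All listed factors have modulus at most one on the circle, so (A.1) holds.

Multiply $\psi$ by a constant of modulus one to make $\psi(\lambda)$ positive, and replace its Taylor coefficients by their real parts. This keeps $\psi(\lambda)$, and increases neither $\|\psi\|$ nor $|\psi|$ on the real axis. By (A.1) and Cauchy–Schwarz on the circle, $\|\psi\|^2\le\|\varphi\|$. Definition (3.1) now gives
$$\lambda^2\varphi(\lambda)\Lambda_\varepsilon\le\psi(\lambda)^2\Lambda_\varepsilon\le\int\psi^2\,d\nu+\varepsilon\|\psi\|^2\le\int\varphi\,d\nu+\varepsilon\|\varphi\|.\qquad∎$$

**Existence of a second measure.** Set $g=\lambda-r$, $h=c_*\Lambda_\varepsilon/a$ and $\lambda'=\lambda-h$. For small $\varepsilon$ we have $h\le g/2$.

Let $\mathcal C\subset\ell^2$ be the convex cone of moment sequences of the measures $a'\delta_{\lambda'}+\nu'$, with $a'\in\mathbb R$ and $\nu'\ge0$ on $[0,r]$. Let $c^*$ be the point of the closure of $\mathcal C$ nearest to $c(\rho)$. Regard $\phi=c^*-c(\rho)$ as an element of $H^2$.

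By the properties of projection onto a cone, $\phi$ has a nonnegative scalar product with every element of $\mathcal C$, and it is orthogonal to $c^*$. This means
$$\phi\ge0\ \text{ on }[0,r],\qquad\phi(\lambda')=0,\qquad\|\phi\|^2=-\int\phi\,d\rho .$$
Write $\phi=-B_{\lambda'}\varphi$. Then $\|\varphi\|=\|\phi\|$, and $\varphi\ge0$ on $[0,r]$. We have $B_{\lambda'}\le-g/2$ on $[0,r]$ and $0<B_{\lambda'}(\lambda)\le h/(1-b^2)$. The choice of $h$ and Lemma A.1 yield
$$\|\phi\|^2\le\frac{ah}{1-b^2}\,\varphi(\lambda)_+-\frac g2\int\varphi\,d\nu=\frac g2\Big(\lambda^2\Lambda_\varepsilon\,\varphi(\lambda)_+-\int\varphi\,d\nu\Big)\le\frac g2\,\varepsilon\|\phi\| .$$
So $\|\phi\|\le\varepsilon/2$, and some element $c(\rho')$ of $\mathcal C$ lies within $\varepsilon$ of $c(\rho)$.

It remains to control $a'$. Integrating $\lambda'-x$ against $\rho'$ and $\rho$ gives $\frac g2\nu'([0,r])\le1+2\varepsilon$. Comparing the moments of order $t$ then gives
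$$|a\lambda^t-a'\lambda'^t|\le\varepsilon+Cr^t,$$
with $C$ independent of $\varepsilon$ and $t$. Since $\lambda'\to\lambda$, we obtain $\limsup_{\varepsilon\to0}|a'-a|\le C(r/\lambda)^t$ for every $t$. So $a'\to a$, and in particular $a'>0$ for small $\varepsilon$. This proves (b).

**Testing.** Apply (b) at level $\sqrt\kappa\,\varepsilon$. By (3.2), $\lambda-\lambda'\ge\sqrt\kappa\,c_*\Lambda_\varepsilon/a$. On every finite set of times, the two Gaussian laws of the data have relative entropy at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. The same bound holds for the whole sequence, because events depending on finitely many times generate its $\sigma$-algebra.

No value of an estimator can be closer than $(\lambda-\lambda')/2$ to both $\lambda$ and $\lambda'$. So the two probabilities of an error of at least this size sum to at least $1/2$. This proves (c). ∎

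## Appendix B. Proof of Theorem 3.4

We use three standard facts [20, Section II.5; 21, Chapter 4].

* If compact sets decrease to $S$, the corresponding values of $\gamma$ increase to the value for $S$.
* Let $S'\subset(-1,1)$ be a finite union of nondegenerate closed intervals. It carries a probability measure $\mu$ whose Green potential $U(z)=-\int\log|B_y(z)|\,d\mu(y)$ equals a constant $W>0$ on $S'$. The harmonic measure of the circle in $\mathbb D\setminus S'$ at $z$ is $1-U(z)/W$.
* Every polynomial $\psi$ satisfies $\log|\psi(\lambda)|\le\int\log|\psi|\,d\omega$.

**Construction of the filter.** Let $S'$ be the set of real points within a small distance of $S$. Choose this distance so that $S'\subset(-1,\lambda)$ and $1-U(\lambda)/W\ge\gamma-\eta/2$. Approximate $\mu$ weakly by measures $\frac1n\sum_j\delta_{y_j}$ with $y_j\in S'$. Set $B=\prod_jB_{y_j}$ and $d_{\rm tr}=-\log\max_{S'}|B|$.

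The kernel $-\log|B_y(\lambda)|$ is continuous in $y\in S'$, so $d_{\rm tan}/n\to U(\lambda)$. For each $L$, the truncated kernel $\min(-\log|B_y(x)|,L)$ is continuous on $S'\times S'$. Its discrete potentials therefore converge uniformly on $S'$ to its $\mu$-potential. As $L\to\infty$, the latter increases to $W$, uniformly by Dini's theorem. Hence $\liminf d_{\rm tr}/n\ge W$.

For large $n$ we obtain $d_{\rm tan}<d_{\rm tr}$ and $1-d_{\rm tan}/d_{\rm tr}\ge\gamma-\eta$. Estimate (3.3) proves (a).

**No filter does better.** If $\gamma=1$, Cauchy–Schwarz gives $\Lambda_\varepsilon\ge(1-\lambda^2)\varepsilon$. So let $\gamma<1$, and let $\psi$ be a polynomial with $\psi(\lambda)=1$.

On the circle, $\omega$ is dominated by the Poisson measure of the disc at $\lambda$. Hence
$$\int_{\partial\mathbb D}|\psi|^2\,d\omega\le\frac{1+\lambda}{1-\lambda}\|\psi\|^2 .$$
Apply Jensen's inequality separately on $S$ and on the circle:
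$$0\le\int\log|\psi|^2\,d\omega\le(1-\gamma)\log\frac{\int\psi^2\,d\nu}{1-\gamma}-\int_S\log w\,d\omega+\gamma\log\frac{(1+\lambda)\|\psi\|^2}{(1-\lambda)\gamma}.$$
By Szegő's condition, there is a constant $c>0$, independent of $\psi$ and $\varepsilon$, with
$$c\,\varepsilon^\gamma\le\Big(\int\psi^2\,d\nu\Big)^{1-\gamma}\big(\varepsilon\|\psi\|^2\big)^\gamma\le\int\psi^2\,d\nu+\varepsilon\|\psi\|^2 .$$
Polynomials are dense in $H^2$, so this proves (b). ∎
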